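\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\oT}{\overline{\mathcal{T}}{}_m^n}
\newcommand{\oN}{\overline{\mathcal{N}}{}_m^n}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\Tr}{\mathrm{Triple}_m^n}
\newcommand{\child}{\textrm{-child}}
\DeclareMathOperator{\drift}{drift}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bijections for faces of arbitrary braid-type arrangements}
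\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode bijectively the faces of every finite arrangement in $\RR^n$ made of hyperplanes $\{x_i-x_j=s\}$ with $s\in\ZZ$. The faces of codimension $k$ correspond to an explicit family of labeled plane trees with $k$ marked edges. This removes the hypothesis of strong transitivity from a theorem of Bernardi. We also prove that Bernardi's original family of trees encodes the faces if and only if the arrangement is transitive, which settles the case of the Linial arrangement. As an application, we obtain a finite equation for the face generating function of every symmetric family of such arrangements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is about the combinatorial encoding of the faces of real hyperplane arrangements. The arrangements under study are the finite sets of hyperplanes
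$$\{x_i-x_j=s\}:=\{(x_1,\ldots,x_n)\in\RR^n\mid x_i-x_j=s\},$$
where $i\neq j$ and $s\in\ZZ$. As in \cite{B26}, they are called \emph{braid-type arrangements}. For a finite set $S\subset\ZZ$, let $\mA_S^n$ consist of the hyperplanes $\{x_i-x_j=s\}$ with $1\leq i<j\leq n$ and $s\in S$. The sets $\{0\}$, $\{-1,0,1\}$, $\{0,1\}$, $\{-1,1\}$ and $\{1\}$ yield the braid, Catalan, Shi, semiorder and Linial arrangements.

The regions of these arrangements have received much attention; see for instance \cite{Ath,PS}. Bernardi \cite{B18} wrote their number as a signed count of trees. For the arrangements that he calls \emph{transitive}, he also gave a bijection between the regions and a family of trees. Beyond the transitive class, Bisain and Hanson \cite{BH} showed that each tree contributes $0$ or $\pm1$ to the signed count, and they eliminated the signs for Ish-type arrangements. Goregaokar and Lin \cite{GL} showed that each region contributes $1$. The encodings of regions that apply to all braid-type arrangements are of other kinds. Hetyei \cite{Het} uses weighted digraphs with a condition on every directed cycle. Forests without broken circuits \cite{PS,CFV} are related to regions through Zaslavsky's formula. The generalized Pak--Stanley labeling is not injective in general \cite{BG}.

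Less is known about faces. Athanasiadis \cite{Ath} obtained counting formulas in the Catalan and Shi cases, and Levear \cite{Lev} explained them bijectively. Chen, Fu, Liang and Wang \cite{CFLW} studied the distribution of faces by level. The closest result to ours, and the most general bijection for faces that we know of, is due to Bernardi \cite{B26}. It encodes the faces of every \emph{strongly transitive} arrangement by trees with marked edges. Its proof applies the bijection of \cite{B18} to each restriction of the arrangement, and strong transitivity serves to keep these restrictions transitive. This hypothesis excludes, among others, the Linial and Ish arrangements.

We show that no hypothesis is needed. For \emph{every} braid-type arrangement $\mA$ we define a set of marked trees, by a condition that can be read on the tree in quadratic time, and we prove that Bernardi's map is a bijection from this set to the faces of $\mA$ (Theorem~\ref{thm:main}). To our knowledge, this is new already for regions. Our trees are the same as those of \cite{B26} exactly when $\mA$ is transitive (Theorem~\ref{thm:transitive}). Thus the main theorem of \cite{B26} holds as stated for all transitive arrangements, and for no others. We also extend the finite equation of \cite[Theorem 5.6]{B26} for the face generating function to all finite sets $S$ with $S=-S$ (Theorem~\ref{thm:GFsym}).

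The proof does not rely on the bijections of \cite{B18,B26}. We look at a face from the least nonnegative integer point of its closure. Seen from there, the face is described by an acyclic orientation whose sources are at height $0$, and a greedy linear extension of this orientation is the depth-first reading of a tree. We borrow two classical tools. The first is the theory of heaps of pieces and its inversion argument, due to Cartier and Foata \cite{CF} and to Viennot \cite{Vie}. The second is the lexicographic normal form of Anisimov and Knuth \cite{AK}. Height functions were used for these arrangements in \cite{CFV}. We prove all the facts that we need.

Section~\ref{sec:background} contains the definitions and the statement of Bernardi's theorem. Our bijective results are stated in Section~\ref{sec:main} and specialized in Section~\ref{sec:exp}. Generating functions are treated in Section~\ref{sec:GF}. Section~\ref{sec:proof}, which is independent of Sections~\ref{sec:exp} and~\ref{sec:GF}, proves the results of Section~\ref{sec:main}.

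\section{Notation and background}\label{sec:background}

We write $\NN=\{0,1,\ldots\}$, $[a;b]=\{k\in\ZZ\mid a\leq k\leq b\}$ and $[b]=[1;b]$. Fix integers $m\geq0$ and $n\geq1$, and let $\mA_m^n=\mA^n_{[-m;m]}$. Throughout, $\mA$ is a subarrangement of $\mA_m^n$. Every braid-type arrangement is of this form for $m$ large enough.

Two points are in the same \emph{face} of $\mA$ if, for each $H\in\mA$, they are both on $H$ or both strictly on the same side of $H$. The set of faces is $\mF(\mA)$. Each hyperplane of $\mA_m^n$ is $\{x_i-x_j=s\}$ for a unique element of
$$\Tr:=\{(i,j,s)\mid i,j\in[n],\ i\neq j,\ s\in[0;m],\textrm{ and }(s>0\textrm{ or }i>j)\}.$$

\begin{definition}[\cite{B18,B26}]
The arrangement $\mA$ is \emph{transitive} if the implication
$$\{x_i-x_j=s\}\notin\mA\textrm{ and }\{x_j-x_k=t\}\notin\mA\quad\Longrightarrow\quad\{x_i-x_k=s+t\}\notin\mA$$
holds whenever $i,j,k$ are distinct and $(i,j,s),(j,k,t)\in\Tr$. It is \emph{strongly transitive} if the implication holds for all distinct $i,j,k$ and all $s,t\in\NN$.
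\end{definition}

\subsection{Height functions}
A \emph{height function} is a map $h:[n]\to\NN$, which we also view as a point of $\RR^n$. It defines a total order on $[n]$: we write $i<_hj$, and say that $i$ is \emph{lower} than $j$, if $h(i)<h(j)$, or if $h(i)=h(j)$ and $i<j$. It also defines a graph $G_h$ on $[n]$, which records the hyperplanes passing through $h$:
$$\{i,j\}\textrm{ is an edge of }G_h\iff\{x_i-x_j=h(i)-h(j)\}\in\mA.$$
The heights of two adjacent vertices differ by at most $m$.

A nonempty set $B\subseteq[n]$ is \emph{connected} if it induces a connected subgraph of $G_h$. The \emph{base} of $B$ is its lowest element. For disjoint nonempty sets $B,B'$, we say that $B$ is \emph{lower} than $B'$ if the base of $B$ is lower than the base of $B'$. We say that $B$ and $B'$ are \emph{linked} if some edge of $G_h$ joins them.

\begin{lemma}\label{lem:straddle}
Suppose that $\mA$ is transitive. If $i<_hk<_hj$ and $\{i,j\}$ is an edge of $G_h$, then $k$ is adjacent to $i$ or to $j$.
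\end{lemma}

\begin{proof}
Since $h(j)-h(i)\leq m$, both $(j,k,h(j)-h(k))$ and $(k,i,h(k)-h(i))$ are in $\Tr$. The claim is the transitivity condition for these two triples.
\end{proof}

\subsection{Marked trees}
The notions below come from \cite{B18,B26,Lev}; we phrase them in terms of height functions.

An \emph{$(m,n)$-tree} $T$ is a rooted plane tree whose vertices are $n$ \emph{nodes}, identified with the elements of $[n]$, and some unlabeled \emph{leaves}. Each node $j$ has $m+1$ children, called $0\child(j),\ldots,m\child(j)$ from left to right. The \emph{cadet} of $j$ is its rightmost child that is a node, if there is one. The \emph{drift} of the root is $0$, and $\drift_T(s\child(j))=\drift_T(j)+s$. \emph{Whenever a tree is given, $h$ denotes the restriction of $\drift_T$ to $[n]$.}

The \emph{depth-first order} $\lhd$ on the vertices of $T$ lists the root first, and then recursively the subtrees of its children, \emph{from right to left}. A second total order is defined by setting $v\prec_Tw$ if $\drift_T(v)<\drift_T(w)$, or if the drifts are equal and $v\lhd w$.

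An edge of $T$ is \emph{rising} if it joins a node $j$ to its cadet $i$ and $j<_hi$. Thus the edge from $j$ to its cadet $i$ is rising unless $i=0\child(j)$ and $i<j$. A \emph{marked $(m,n)$-tree} is a pair $(T,\mu)$, where $\mu$ is a set of rising edges of $T$. The \emph{marked edges} in $\mu$ form disjoint paths, and the \emph{blocks} of $(T,\mu)$ are the connected components of the graph $([n],\mu)$. There are $n-|\mu|$ blocks.

\begin{definition}[\cite{B26}]
A marked tree is \emph{$\mA$-connected} if each of its blocks is connected in $G_h$. It satisfies the \emph{$\mA$-cadet condition} if the two ends of every unmarked rising edge lie in linked blocks. The set of marked $(m,n)$-trees with both properties is $\oT(\mA)$.

The polyhedron $\bPhi_\mA(T,\mu)\subseteq\RR^n$ is defined by the following constraints.
\begin{itemize}
\item For each $\{i,j\}\in\mu$ with $i=s\child(j)$, one requires $x_i-x_j=s$.
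\item For each $(i,j,s)\in\Tr$ such that $\{x_i-x_j=s\}\in\mA$ and $i,j$ are in different blocks, one requires $x_i-x_j<s$ if $i\prec_Ts\child(j)$, and $x_i-x_j>s$ otherwise.
\end{itemize}
\end{definition}

\begin{thm}[{\cite[Theorem 3.8]{B26}}]\label{thm:old}
For $\mA$ strongly transitive, $\bPhi_\mA$ maps $\oT(\mA)$ bijectively onto $\mF(\mA)$, and $\bPhi_\mA(T,\mu)$ has codimension $|\mu|$.
\end{thm}

We will handle trees through a form of the classical \L ukasiewicz encoding. Let $h$ be a height function and let $(B_1,\ldots,B_d)$ be an ordered set partition of $[n]$. The \emph{word} of the pair $(h,(B_1,\ldots,B_d))$ is the sequence $v_1,\ldots,v_n$ that lists $B_1$, then $B_2$, and so on, each set being listed increasingly for $<_h$.

\begin{lemma}\label{lem:word}
The blocks of a marked tree are intervals of nodes for the order $\lhd$. Number them $B_1,\ldots,B_d$ in this order. The map $(T,\mu)\mapsto(h,(B_1,\ldots,B_d))$ is a bijection from the marked $(m,n)$-trees to the pairs whose word satisfies
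\begin{equation}\label{eq:word}
h(v_1)=0\qquad\textrm{and}\qquad h(v_{k+1})\leq h(v_k)+m\quad\textrm{for all }k\in[n-1].
\end{equation}
Moreover $v_1\lhd\cdots\lhd v_n$, and the rising edges of $T$ are the pairs $\{v_k,v_{k+1}\}$ with $v_k<_hv_{k+1}$.
\end{lemma}

\begin{proof}
A tree with nodes $v_1\lhd\cdots\lhd v_n$ is grown in a unique way as follows. Start from the root $v_1$ with $m+1$ leaves. For $k=1,\ldots,n-1$, choose a leaf that comes after $v_k$ for $\lhd$, and turn it into a node $v_{k+1}$ with $m+1$ leaves.

We claim that, just after $v_k$ is created, the leaves that come after it have drifts $h(v_k)+m,\ldots,1,0$, in this order. This is clear for $k=1$. If $v_{k+1}$ replaces the leaf of drift $c$, then it is followed by its children, of drifts $c+m,\ldots,c$, and then by the old leaves of drifts $c-1,\ldots,0$. This proves the claim. Choosing the position of $v_{k+1}$ therefore amounts to choosing $h(v_{k+1})$ in $[0;h(v_k)+m]$. So trees correspond bijectively to pairs made of a height function and an ordering of $[n]$ satisfying~\eqref{eq:word}.

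The claim also shows that $v_{k+1}$ is a child of $v_k$ if and only if $h(v_{k+1})\geq h(v_k)$. A child of $v_k$ is its cadet exactly when it is the next node for $\lhd$. This gives the description of the rising edges. Choosing $\mu$ thus amounts to cutting $v_1,\ldots,v_n$ into intervals that are increasing for $<_h$.
\end{proof}

From now on, the blocks of a marked tree are numbered as in Lemma~\ref{lem:word}.

\section{Main results}\label{sec:main}

Our trees are obtained by replacing the cadet condition with the following one.

\begin{definition}
A marked tree with blocks $B_1,\ldots,B_d$ satisfies the \emph{$\mA$-link condition} if
\begin{equation}\label{eq:link}
\textrm{whenever $p<q$ and $B_p$ is lower than $B_q$, $B_q$ is linked to one of $B_p,\ldots,B_{q-1}$.}
\end{equation}
We denote by $\oN(\mA)$ the set of $\mA$-connected marked $(m,n)$-trees that satisfy this condition.
\end{definition}

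In other words, when one scans the blocks backward from $B_q$, a block linked to $B_q$ must appear no later than the first block lower than $B_q$, if there is one. Membership in $\oN(\mA)$ can therefore be decided with $O(n^2)$ comparisons and look-ups in $\mA$.

\begin{thm}\label{thm:main}
For every arrangement $\mA\subseteq\mA_m^n$, the map $\bPhi_\mA$ is a bijection from $\oN(\mA)$ to $\mF(\mA)$. The face $\bPhi_\mA(T,\mu)$ has codimension $|\mu|$.
\end{thm}

The case $\mu=\emptyset$ removes the transitivity hypothesis from \cite[Theorem 8.8]{B18}.

\begin{cor}\label{cor:regions}
The regions of any arrangement $\mA\subseteq\mA_m^n$ are in bijection with the $(m,n)$-trees having the following property: for all nodes $j\lhd i$ with $j<_hi$, there is a node $k$ such that $j\unlhd k\lhd i$ and $\{x_i-x_k=h(i)-h(k)\}\in\mA$.
\end{cor}

The next result shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}. It also determines exactly when the conclusion of Theorem~\ref{thm:old} is true.

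\begin{thm}\label{thm:transitive}
For every $\mA\subseteq\mA_m^n$ one has $\oN(\mA)\subseteq\oT(\mA)$, with equality if and only if $\mA$ is transitive. Consequently, $\bPhi_\mA:\oT(\mA)\to\mF(\mA)$ is always surjective, and it is bijective if and only if $\mA$ is transitive.
\end{thm}

To describe the inverse bijection we use an intermediate object. It is a heap in the sense of \cite{Vie}, whose pieces are connected sets placed at given heights.

\begin{definition}
A \emph{heap} is a triple $\eta=(h,\pi,\omega)$, where $h$ is a height function, $\pi$ is a partition of $[n]$ into \emph{blocks} that are connected in $G_h$, and $\omega$ is an acyclic orientation of the graph on $\pi$ whose edges are the linked pairs of blocks. The heap is \emph{grounded} if every source of $\omega$ contains an element of height $0$. An isolated block counts both as a source and as a sink.
\end{definition}

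Let $(B_1,\ldots,B_d)$ be a \emph{linear extension} of a heap $\eta$, that is, an ordering of its blocks in which all arcs point forward. Define $\xi\in\RR^n$ by $\xi_i=h(i)+p/(d+1)$ for $i\in B_p$. For $i\in B_p$, $j\in B_q$ and $s\in\ZZ$, we have
\begin{equation}\label{eq:sign}
\sgn(\xi_i-\xi_j-s)=
\begin{cases}
\sgn(h(i)-h(j)-s)&\textrm{if }h(i)-h(j)\neq s,\\
\sgn(p-q)&\textrm{if }h(i)-h(j)=s.
\end{cases}
\end{equation}
If $\{x_i-x_j=s\}\in\mA$, the second case occurs only when $\{i,j\}$ is an edge of $G_h$, and then $\sgn(p-q)$ is determined by $\eta$. Hence the face of $\mA$ containing $\xi$ does not depend on the linear extension. We denote it by $\Theta(\eta)$.

\begin{prop}\label{prop:heaps}
The map $\Theta$ is a bijection from the grounded heaps to $\mF(\mA)$. If $\eta=(h,\pi,\omega)$ is grounded and $F=\Theta(\eta)$, then $\dim F=|\pi|$, and $h$ is the coordinatewise least point of $\NN^n$ in the closure of $F$.
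\end{prop}

The proofs in Section~\ref{sec:proof} show that the marked tree of a face $F$ is obtained as follows.
\begin{enumerate}
\item Let $h$ be the least point of $\NN^n$ in the closure of $F$. Pick $x\in F$ and set $z=x-h$.
\item Contract the edges $\{i,j\}$ of $G_h$ with $z_i=z_j$. This produces the blocks. Orient the other edges toward the larger value of $z$.
\item List the blocks by repeatedly removing the highest source, and apply Lemma~\ref{lem:word}.
\end{enumerate}

\begin{example}
Let $\mA\subseteq\mA_2^3$ consist of $\{x_1-x_2=2\}$ and $\{x_1-x_3=1\}$. It is not transitive. For the region $\{x_1-x_2>2,\ x_1-x_3<1\}$ we find $h=(2,0,1)$ and the orientation $2\to1\to3$. The tree has root $2$, with $1=2\child(2)$ and $3=1\child(2)$. The node $3$ is not linked to its parent, but it is linked to its right sibling. If $3$ is moved to the position $0\child(2)$, the cadet condition still holds, while the link condition fails.
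\end{example}

\section{Examples}\label{sec:exp}

We now make the set $\oN(\mA)$ more explicit for two classes of arrangements.

\subsection{Transitive arrangements and the Linial arrangement}
Say that an edge $e$ of a marked tree is \emph{covered} if there is an edge $\{i,j\}$ of $G_h$ such that the path of $T$ between $i$ and $j$ contains $e$, and all the other edges of this path are marked.

\begin{prop}\label{prop:covered}
If $\mA$ is transitive, then $\oN(\mA)$ is the set of marked $(m,n)$-trees in which every rising edge is covered.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:transitive}, $\oN(\mA)=\oT(\mA)$. The cadet condition says that the unmarked rising edges are covered. It remains to show that a block $B$ is connected if and only if its marked edges are covered. By Lemma~\ref{lem:straddle}, each component of the subgraph of $G_h$ induced by $B$ is an interval of $(B,<_h)$. So $B$ is connected if and only if each splitting of $B$ into a nonempty initial interval and a nonempty final interval is crossed by an edge of $G_h$. These splittings correspond to the marked edges of $B$.
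\end{proof}

The Linial arrangement $\mA^n_{\{1\}}\subseteq\mA_1^n$ is transitive. Indeed, the triples $(i,j,s)\in\mathrm{Triple}_1^n$ of its missing hyperplanes are those with $i>j$. It is not strongly transitive for $n\geq3$. Proposition~\ref{prop:covered} gives the following.

\begin{cor}\label{cor:Linial}
The faces of codimension $k$ of the Linial arrangement $\mA^n_{\{1\}}$ are in bijection with the marked $(1,n)$-trees with $k$ marked edges that have the following property. Every rising edge $e$ lies on a path from a node $j$ to a descendant $i<j$, such that exactly one edge of the path leads to a right child, and all edges of the path other than $e$ are marked.
\end{cor}

For $n=3$ and $k=0,1,2$ there are $7$, $9$ and $3$ such trees. These are the face numbers of three generic lines in the plane.

\subsection{Arrangements containing the braid arrangement}
For these arrangements, the link condition can be stated without comparing blocks. Below, a vertex counts as one of its own descendants.

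\begin{prop}\label{prop:braid}
Suppose that $\mA_0^n\subseteq\mA\subseteq\mA_m^n$. An $\mA$-connected marked tree is in $\oN(\mA)$ if and only if the following holds for every node $i$ joined to its parent $j$ by an unmarked edge: the block of $i$ is linked to the block of $j$, or to the block of a node descending from a right sibling of $i$.
\end{prop}

\begin{proof}
The nodes $i$ in question are the bases of the blocks $B_q$ with $q>1$. Fix one of them, and let $B_r$ be the block of its parent $j$, so that $r<q$. The nodes strictly between $j$ and $i$ for $\lhd$ are those descending from the right siblings of $i$. Hence the stated condition says that $B_q$ is linked to one of $B_r,\ldots,B_{q-1}$. These intermediate nodes have drift greater than $h(i)$, so none of $B_{r+1},\ldots,B_{q-1}$ is lower than $B_q$.

If $B_r$ is lower than $B_q$, it follows that the stated condition is equivalent to~\eqref{eq:link} for this value of $q$. Otherwise $h(i)=h(j)$, and $B_q$ is linked to $B_r$ because $\{x_i-x_j=0\}\in\mA$. Every $p<q$ with $B_p$ lower than $B_q$ then satisfies $p<r$, so both conditions hold.
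\end{proof}

\begin{example}
The Ish arrangement consists of $\mA_0^n$ and the hyperplanes $\{x_1-x_j=s\}$ with $1\leq s<j\leq n$. It is not transitive for $n\geq4$ \cite{BH}. Proposition~\ref{prop:braid} describes the trees of all its faces. For its regions one gets the $(n-1,n)$-trees with two properties. If the node $1$ is $s\child(j)$, then $s<j$. If a node $i\neq1$ is an $s$-child with $s>0$, then the node $1$ descends from a right sibling of $i$, and $h(1)-h(i)<i$.
\end{example}

\section{Generating functions for faces}\label{sec:GF}

Fix a set $S\subseteq[-m;m]$. Its \emph{face generating function} is
$$F_S=F_S(x,u):=1+\sum_{n\geq1}\frac{x^n}{n!}\sum_{F\in\mF(\mA_S^n)}u^{\dim F}.$$
We first give an equation for $F_S$ that holds for every $S$. We then put it in finite form when $S=-S$.

\subsection{An equation for arbitrary sets}
For $\mA=\mA_S^n$, two labels $i<j$ are adjacent in $G_h$ when $h(i)-h(j)\in S$. This rule makes sense on any finite set of integer labels, and it depends only on their relative order and their height differences. So we may speak of heaps on any such set, and use the product rule for exponential generating functions.

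Let $c(h)$ be the number of components of $G_h$. Call $h:[n]\to\NN$ a \emph{cluster} if its least value is $0$ and any two consecutive elements of its image differ by at most $m$. Set
$$C_S(x,y,t):=\sum_{n\geq1}\frac{x^n}{n!}\sum_{\substack{h:[n]\to\NN\\ \textrm{cluster}}}y^{\max h}\,t^{c(h)}\ \in\QQ[y,t][[x]].$$

\begin{prop}\label{prop:GF}
The series $F_S$ is the unique solution in $\QQ[u][[x]]$ of
\begin{equation}\label{eq:GF}
F_S=1-F_S^{m+1}\,C_S(x,F_S,-u).
\end{equation}
\end{prop}

Equations of this type for regions appear in \cite[Section 6]{B18}. A related identity between $F_S$ and the Whitney polynomials is proved in \cite{CFLW}. The first half of the proof below is the inversion argument of \cite{CF,Vie}.

\begin{proof}
For $N\geq1$, let
$$Z_N:=\sum_{k\geq0}\frac{x^k}{k!}\sum_{h:[k]\to[0;N-1]}(-u)^{c(h)},$$
and let $Z_N=1$ for $N\leq0$. In a heap without arcs, the blocks are the components of $G_h$. So $Z_N$ counts the heaps without arcs whose heights are less than $N$, with a weight $-u$ per block. By Proposition~\ref{prop:heaps}, $F_S$ counts the grounded heaps, with a weight $u$ per block. We claim that
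\begin{equation}\label{eq:inversion}
F_S\,Z_N\equiv Z_{N-1}\pmod{x^{n+1}}\qquad\textrm{for all }N>mn.
\end{equation}

Let $k\leq n$. The coefficient of $x^k/k!$ in $F_SZ_N$ counts pairs made of a grounded heap and a heap without arcs, on complementary subsets of $[k]$. In a grounded heap, each label is joined by a path of $G_h$ to a label of height $0$. Hence all heights in the pair are less than $N$. Take the union of the two heaps, and orient the links between them toward the second one. This gives a heap $\eta$ on $[k]$ with heights less than $N$, together with the set $Y$ of blocks coming from the second heap.

The pairs $(\eta,Y)$ obtained, each exactly once, are those satisfying $Y_0\subseteq Y\subseteq Y_1$. Here $Y_1$ is the set of sinks of $\eta$, and $Y_0$ is the set of sources of $\eta$ with no element of height $0$. Indeed, sinks are pairwise unlinked, and deleting a set of sinks creates no new source. For fixed $\eta$, the sum of $(-1)^{|Y|}$ vanishes unless $Y_0=Y_1$. If $Y_0=Y_1$, every sink is isolated, so $\eta$ has no arcs, and then no label has height $0$. Conversely, such heaps satisfy $Y_0=Y_1$, and each contributes $(-u)^{c(h)}$. They correspond to the maps $h:[k]\to[1;N-1]$, which proves~\eqref{eq:inversion}.

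Now consider a map $h:[k]\to[0;N-1]$ that takes the value $0$. Let $a$ be the least value of $h$ such that $h$ has no value in $[a+1;a+m]$. Then $h$ splits into a cluster with maximum $a$ and an arbitrary map to $[a+m+1;N-1]$, and no edge of $G_h$ joins the two parts. Therefore
$$Z_N=Z_{N-1}+\sum_{a=0}^{N-1}Z_{N-a-m-1}\,[y^a]C_S(x,y,-u).$$
Modulo $x^{n+1}$, only the terms with $a\leq mn$ contribute. For $N$ large, \eqref{eq:inversion} gives $Z_{N-r}\equiv F_S^rZ_N$ for all $r\in[0;mn+m+1]$. Dividing by the invertible series $Z_N$ yields~\eqref{eq:GF} modulo $x^{n+1}$, for every $n$. The solution is unique because $C_S$ is divisible by $x$.
\end{proof}

\subsection{Arbitrary symmetric arrangements}
The next theorem was proved in \cite[Theorem 5.6]{B26} under the additional assumption that $\NN\setminus S$ is closed under addition.

\begin{thm}\label{thm:GFsym}
Let $S\subset\ZZ$ be any finite set with $S=-S$. One can compute from $S$ a polynomial $P$ with integer coefficients such that $F_S$ is the unique solution in $\QQ[u][[x]]$ of
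$$P(F_S,e^x,e^{-ux},u)=0.$$
If $0\in S$, the equation does not involve $e^{-ux}$.
\end{thm}

\begin{proof}
We group the clusters according to their image $D$. Let $\Gamma_D$ be the graph on $D$ in which distinct $a,b$ are adjacent when $a-b\in S$. Let $\iota(D)$ be its number of isolated vertices, and let $\kappa(D)$ be its number of other components. Since $S=-S$, the preimage under $h$ of each of these other components is a component of $G_h$. The preimage of an isolated vertex is a component of $G_h$ if $0\in S$, and is a set of isolated vertices of $G_h$ otherwise. Hence
\begin{equation}\label{eq:sumD}
C_S(x,y,t)=\sum_Dy^{\max D}\,t^{\kappa(D)}\,X^{|D|-\iota(D)}\,W^{\iota(D)},
\end{equation}
where $X=e^x-1$, and where $W=tX$ if $0\in S$ and $W=e^{tx}-1$ otherwise.

We treat $X$ and $W$ as indeterminates, and compute this sum with a transfer matrix similar to that of \cite[Section 5]{B26}. Each set $D$ is built from $\{0\}$ by a unique sequence of steps $D\mapsto D\cup\{\max D+g\}$ with $g\in[m]$. The \emph{window} of $D$ is $D\cap[\max D-m;\max D]$. The \emph{state} of $D$ records, up to translation, three things: the window, its partition according to the components of $\Gamma_D$, and which of its elements are isolated in $\Gamma_D$. There are finitely many states. A new element can be adjacent only to elements of the window. So the state and $g$ determine the next state. For the same reason, an element that has left the window gains no further neighbor, and a component that has left the window never changes.

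Give each step the weight $y^g$, multiplied by the following factors: $W$ for each isolated element leaving the window, $X$ for each other element leaving it, and $t$ for each component of size at least $2$ that ceases to meet it. Give each state a final weight, which charges in the same way the elements and components still present. These weights depend only on the state and on $g$, and their product along the construction of $D$ is the summand of~\eqref{eq:sumD}.

Let $M$ be the matrix of step weights and let $w$ be the vector of final weights. Their entries lie in $\ZZ[y,t,X,W]$. At $X=W=0$ the vector $w$ vanishes. Moreover $M$ becomes nilpotent, because a step in which no element leaves increases the size of the window. The sum~\eqref{eq:sumD} is the entry of $(I-M)^{-1}w$ indexed by the state of $\{0\}$. By Cramer's rule it equals $R/Q$, where $Q=\det(I-M)$ and $R$ are computable polynomials, with $Q=1$ and $R=0$ at $X=W=0$.

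After substituting $y=F_S$, $t=-u$ and the values of $X$ and $W$, Equation~\eqref{eq:GF} becomes
$$(F_S-1)\,Q+F_S^{m+1}R=0,$$
which has the required form. Since $X$ and $W$ are divisible by $x$, so are $Q-1$ and $R$. The equation therefore determines the coefficients of $F_S$ recursively.
\end{proof}

\begin{example}
Let $S=[-m;m]\setminus\{-1,1\}$ with $m\geq3$. For $n\geq3$ the arrangement $\mA_S^n$ is not transitive. Cut a set $D$ into pieces at its gaps of length $m$. Each such gap is crossed by exactly one edge of $\Gamma_D$. Each piece is connected, except for the translates of $\{0,1\}$ and $\{0,1,2\}$, which have two components. Indeed, in a run of consecutive integers each parity class is connected. The two classes get joined if the run has at least four elements, or if it is next to a gap of length in $[2;m-1]$. With $X=e^x-1$, this gives
$$F_S=1+\frac{uF_S^{m+1}K}{1-F_S^mK},\qquad K=\frac{X}{1-X(F_S+\cdots+F_S^{m-1})}-(1+u)(X^2F_S+X^3F_S^2).$$
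For $m=3$, the coefficient of $x^3/3!$ is $49u+126u^2+78u^3$. This agrees with the planar picture of $\mA_S^3$, which has $15$ lines, $36$ double points and $13$ triple points.
\end{example}

\begin{remark}
For $S\neq-S$, and in particular for the Linial arrangement, \eqref{eq:GF} still determines $F_S$. We do not claim a finite form for $C_S$ in that case.
\end{remark}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:transitive}}\label{sec:proof}

We factor $\bPhi_\mA$ as a composition of two bijections,
$$\oN(\mA)\ \longrightarrow\ \{\textrm{grounded heaps}\}\ \stackrel{\Theta}{\longrightarrow}\ \mF(\mA),$$
and we begin with the second one.

\subsection{From heaps to faces}

\begin{proof}[Proof of Proposition~\ref{prop:heaps}]
Let $\eta=(h,\pi,\omega)$ be any heap. By~\eqref{eq:sign}, the hyperplanes of $\mA$ that contain $\Theta(\eta)$ correspond to the edges of $G_h$ inside the blocks. As the blocks are connected, the intersection of these hyperplanes is
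\begin{equation}\label{eq:L}
L(\eta):=\{x\in\RR^n\mid x-h\textrm{ is constant on each block}\}.
\end{equation}
Hence $\dim\Theta(\eta)=|\pi|$.

Now fix a face $F$. Let $I_F$ be the set of all inequalities $x_i-x_j\geq s$ that hold on $F$ and for which $\{x_i-x_j=s\}\in\mA$. Here $s$ may be negative, and a hyperplane containing $F$ gives two inequalities. The solution set of $I_F$ is the closure $\overline F$. Let $P_F=\overline F\cap\NN^n$.

\smallskip\noindent\emph{Step 1: $P_F$ has a least element.}
The face $F$ is invariant under translation along $(1,\ldots,1)$, so it contains a point $x$ with nonnegative coordinates. For $s\in\ZZ$, the inequality $x_i\geq x_j+s$ implies $\lfloor x_i\rfloor\geq\lfloor x_j\rfloor+s$. Thus $P_F\neq\emptyset$. The coordinatewise minimum of two solutions of $x_i\geq x_j+s$ is again a solution, so $P_F$ is closed under minimum. An element of $P_F$ with minimal coordinate sum is therefore its least element.

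\smallskip\noindent\emph{Step 2: the map $(h,\pi,\omega)\mapsto h$ is a bijection from the set of all heaps $\eta$ with $\Theta(\eta)=F$ to $P_F$.}
Suppose that $\Theta(\eta)=F$. By~\eqref{eq:sign}, $h$ satisfies $I_F$, so $h\in P_F$. Take $x\in F$ and set $z=x-h$. For an edge $\{i,j\}$ of $G_h$, the hyperplane $\{x_i-x_j=h(i)-h(j)\}$ is in $\mA$. So \eqref{eq:sign} shows that $z_i=z_j$ if $i$ and $j$ are in the same block, and that $z_i<z_j$ if there is an arc from the block of $i$ to the block of $j$. Since the blocks are connected, we deduce:
\begin{itemize}
\item[(a)] the blocks are the components of the spanning subgraph of $G_h$ formed by the edges $\{i,j\}$ with $z_i=z_j$;
\item[(b)] every arc points toward the block with the larger value of $z$.
\end{itemize}
Hence $F$ and $h$ determine $\eta$.

Conversely, let $h\in P_F$, take $x\in F$, and set $z=x-h$. Define $\pi$ by (a). Then $z$ is constant on each block and takes different values on linked blocks. So (b) defines an acyclic orientation, and we obtain a heap $\eta$. Let $H=\{x_i-x_j=s\}\in\mA$. If $h\notin H$, then $F$ lies strictly on the same side of $H$ as $h$, because $h\in\overline F$. By~\eqref{eq:sign}, so does $\Theta(\eta)$. If $h\in H$, then $\{i,j\}$ is an edge of $G_h$, and $x_i-x_j-s=z_i-z_j$. By (a), (b) and~\eqref{eq:sign}, this number has the same sign as $\xi_i-\xi_j-s$. Thus $\Theta(\eta)=F$.

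\smallskip\noindent\emph{Step 3: a heap $\eta=(h,\pi,\omega)$ with $\Theta(\eta)=F$ is grounded if and only if $h=\min P_F$.}
Suppose that $\eta$ is grounded, and let $g\in P_F$. Properties (a) and (b) hold for all $x\in F$, and $g\in\overline F$. So $g-h$ is constant on each block, and weakly increases along each arc. It is nonnegative on each source, because a source contains an element $i$ with $h(i)=0$. Every block can be reached from a source. Hence $g\geq h$.

Suppose instead that some source $B$ has no element of height $0$. Let $g\in\NN^n$ be obtained from $h$ by subtracting $1$ on $B$. An inequality $x_i-x_j\geq s$ of $I_F$ can fail at $g$ only if $i\in B$, $j\notin B$ and $h(i)-h(j)=s$. In that case $\{i,j\}$ is an edge of $G_h$, and the corresponding arc leaves $B$. Then~\eqref{eq:sign} gives $x_i-x_j<s$ on $F$, which contradicts the definition of $I_F$. So $g\in P_F$, and $h\neq\min P_F$.

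\smallskip
The three steps show that exactly one grounded heap is mapped to $F$, and that its height function is $\min P_F$.
\end{proof}

\subsection{From trees to heaps}
Let $(T,\mu)$ be an $\mA$-connected marked tree. We denote by $\eta(T,\mu)$ the heap with the same height function and the same blocks $B_1,\ldots,B_d$, in which each linked pair is oriented toward the larger index.

\begin{lemma}\label{lem:commute}
For every $\mA$-connected marked tree, $\bPhi_\mA(T,\mu)=\Theta(\eta(T,\mu))$. In particular, $\bPhi_\mA(T,\mu)$ is a face of $\mA$.
\end{lemma}

\begin{proof}
Let $\eta=\eta(T,\mu)$, and let $\xi$ be the point given by the linear extension $(B_1,\ldots,B_d)$. The equalities in the definition of $\bPhi_\mA(T,\mu)$ define the subspace $L(\eta)$ of~\eqref{eq:L}, which contains $\Theta(\eta)$. If $i$ and $j$ are in the same block, then $x_i-x_j$ is constant on $L(\eta)$. So $\Theta(\eta)$ consists of the points of $L(\eta)$ that lie strictly on the same side as $\xi$ of each hyperplane $\{x_i-x_j=s\}\in\mA$ with $i,j$ in different blocks. It thus suffices to prove
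$$i\prec_Ts\child(j)\iff\xi_i-\xi_j<s$$
for all $(i,j,s)\in\Tr$ with $i\in B_p$, $j\in B_q$ and $p\neq q$.

The vertex $v=s\child(j)$ has drift $h(j)+s$. If $h(i)\neq h(j)+s$, both sides say that $h(i)<h(j)+s$. Suppose that $h(i)=h(j)+s$. The left side then says $i\lhd v$. The right side says $p<q$, that is, $i\lhd j$. We have $j\lhd v$, and the vertices strictly between $j$ and $v$ descend from the right siblings of $v$. They have drift greater than $h(j)+s$, so $i$ is not one of them. Since $i\neq j$, the conditions $i\lhd v$ and $i\lhd j$ are equivalent.
\end{proof}

The next lemma is the lexicographic normal form of \cite{AK}, in our setting.

\begin{lemma}\label{lem:normal}
Every heap has exactly one linear extension $(B_1,\ldots,B_d)$ satisfying~\eqref{eq:link}. It is obtained by repeatedly removing the highest source.
\end{lemma}

\begin{proof}
Consider any linear extension, and delete $B_1,\ldots,B_{p-1}$. The block $B_p$ is a source of what remains. For $q>p$, the block $B_q$ is a source of what remains if and only if it is linked to none of $B_p,\ldots,B_{q-1}$. Hence~\eqref{eq:link} says precisely that, for each $p$, the block $B_p$ is the highest remaining source.
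\end{proof}

\begin{lemma}\label{lem:tree-heap}
The map $(T,\mu)\mapsto\eta(T,\mu)$ is a bijection from $\oN(\mA)$ to the set of grounded heaps.
\end{lemma}

\begin{proof}
Let $(T,\mu)\in\oN(\mA)$. The block $B_1$ contains the root, which has height $0$. If $B_q$ has no element of height $0$, then $q>1$ and $B_1$ is lower than $B_q$. By~\eqref{eq:link}, $B_q$ is linked to an earlier block, so it is not a source. Thus $\eta(T,\mu)$ is grounded. This heap determines the order of the blocks by Lemma~\ref{lem:normal}, and hence it determines $(T,\mu)$ by Lemma~\ref{lem:word}. So the map is injective.

Now let $\eta$ be a grounded heap. Let $(B_1,\ldots,B_d)$ be the linear extension given by Lemma~\ref{lem:normal}, and let $v_1,\ldots,v_n$ be the associated word. We check~\eqref{eq:word}. Since $B_1$ is a source and $v_1$ is its base, $h(v_1)=0$. Suppose that $h(v_{k+1})>h(v_k)+m$ for some $k$. No edge of $G_h$ joins an element of height at most $h(v_k)$ to an element of height at least $h(v_{k+1})$. There are two cases.
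\begin{itemize}
\item If $v_k$ and $v_{k+1}$ are in the same block, then this block is not connected, a contradiction.
\item Otherwise, $v_k$ is the highest element of some $B_p$, and $v_{k+1}$ is the base of $B_{p+1}$. Then $B_p$ is lower than $B_{p+1}$ and is not linked to it, which contradicts~\eqref{eq:link}.
\end{itemize}
By Lemma~\ref{lem:word}, the pair $(h,(B_1,\ldots,B_d))$ comes from a marked tree. This tree is $\mA$-connected, it satisfies~\eqref{eq:link}, and its heap is $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:commute}, the restriction of $\bPhi_\mA$ to $\oN(\mA)$ is the composition of the bijections of Lemma~\ref{lem:tree-heap} and Proposition~\ref{prop:heaps}. The dimension of $\bPhi_\mA(T,\mu)$ is the number of blocks, which is $n-|\mu|$.
\end{proof}

\subsection{Comparison with the cadet condition}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
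By Lemma~\ref{lem:word}, the cadet condition can be restated as follows:
\begin{equation}\label{eq:cadet}
\textrm{if all elements of $B_p$ are lower than the base of $B_{p+1}$, then $B_p$ and $B_{p+1}$ are linked.}
\end{equation}
This follows from the case $q=p+1$ of~\eqref{eq:link}. Hence $\oN(\mA)\subseteq\oT(\mA)$.

Suppose that $\mA$ is transitive, and that some tree in $\oT(\mA)$ violates~\eqref{eq:link} for a pair $p<q$. Increasing $p$ if necessary, we may assume that none of $B_{p+1},\ldots,B_{q-1}$ is lower than $B_q$. Let $k$ be the base of $B_q$, and let $U=B_p\cup\cdots\cup B_{q-1}$. The node $k$ has no neighbor in $U$ in the graph $G_h$. By Lemma~\ref{lem:straddle}, no edge of $G_h$ inside $U$ joins an element lower than $k$ to an element higher than $k$.

The block $B_p$ is connected and its base is lower than $k$. So all its elements are lower than $k$. By the choice of $p$, no element of $B_{p+1}$ is lower than $k$. Hence $B_p$ and $B_{p+1}$ are linked, by~\eqref{eq:cadet}. If $p+1=q$, this contradicts the failure of~\eqref{eq:link}. If $p+1<q$, it gives an edge inside $U$ of the kind just excluded. Therefore $\oN(\mA)=\oT(\mA)$.

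Suppose now that $\mA$ is not transitive. Then there are distinct $i,j,k$ and triples $(j,k,s),(k,i,t)\in\Tr$ such that
$$\{x_j-x_k=s\}\notin\mA,\qquad\{x_k-x_i=t\}\notin\mA,\qquad\{x_j-x_i=s+t\}\in\mA.$$
Set $h(k)=t$ and $h(j)=s+t$, and let $h$ vanish elsewhere. Then $i<_hk<_hj$, and all heights are at most $m$. Form an ordered set partition by listing:
\begin{itemize}
\item the singletons $\{\ell\}$ with $\ell>i$ and $\ell\notin\{j,k\}$, by decreasing $\ell$;
\item the block $\{i,j\}$, followed by the block $\{k\}$;
\item the singletons $\{\ell\}$ with $\ell<i$ and $\ell\notin\{j,k\}$, by decreasing $\ell$.
\end{itemize}
Its word satisfies~\eqref{eq:word}, so it defines a marked tree, which is $\mA$-connected. The highest element of each block is higher than the base of the next block, so~\eqref{eq:cadet} holds vacuously. However, $\{i,j\}$ is lower than the next block $\{k\}$ and is not linked to it. So this tree lies in $\oT(\mA)\setminus\oN(\mA)$.

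Finally, $\bPhi_\mA$ maps $\oT(\mA)$ into $\mF(\mA)$ by Lemma~\ref{lem:commute}, and its restriction to $\oN(\mA)$ is a bijection by Theorem~\ref{thm:main}. It is therefore surjective, and it is injective exactly when $\oT(\mA)=\oN(\mA)$.
\end{proof}

\end{document}
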